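\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\CT}{\operatorname{CT}}

\title{Crossings, nestings and real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel proved that weak exceedances, crossings and nestings of permutations are equidistributed with statistics defined by descents and two patterns. We give weight $q$ to crossings and $p$ to nestings, and show that the common generating polynomial has only real zeros if $p=1$, $q=1$, $p=q$ or $p,q\ge1$. We show that this fails for some other weights, while Newton's inequalities and negative association always hold. Finally we determine when the particle number of the PASEP has a real-rooted generating polynomial, and we answer questions of Br\"and\'en, Leander and Visontai.
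\end{abstract}

\maketitle

\section{Introduction}

Let $B(n,k,\ell,m)$ count the permutations of $[n]$ having $k$ weak exceedances, $\ell$ crossings and $m$ nestings. Let $D(n,k,\ell,m)$ count those having $n-k$ descents, $\ell$ copies of the pattern $31\text{-}2$ and $m$ copies of $2\text{-}31$. The main theorem of Corteel \cite{co} says that these numbers are equal. Put
$$
B_{n,k}=\sum_{\ell,m}B(n,k,\ell,m)\,q^\ell p^m,\qquad B_n(y)=\sum_{k=1}^nB_{n,k}\,y^{k-1}.
$$
We strengthen her theorem by showing that its two sides split into real linear factors.

\begin{theorem}\label{main}
Let $p,q\ge0$ satisfy $p=1$, or $q=1$, or $p=q$, or $\min(p,q)\ge1$. For every $n\ge1$ there are $\rho_1,\ldots,\rho_{n-1}>0$ such that
$$
B_n(y)=\sum_{k,\ell,m}D(n,k,\ell,m)\,y^{k-1}q^\ell p^m=\prod_{i=1}^{n-1}(y+\rho_i).
$$
If also $pq>0$, the zeros of $B_n$ are simple and strictly interlace those of $B_{n+1}$.
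\end{theorem}

The case $p=1$ covers the $q$-Eulerian numbers $\hat E_{k,n}(q)$ of Williams \cite{wi} for every $q\ge0$. The proof goes through a larger family. For $p\ne q$, let $f_0=1$ and
\begin{equation}\label{rec}
f_{n+1}(z)=\frac{(1+az)(y+bz)f_n(qz)-(1+pz)(y+pz)f_n(pz)}{(q-p)z},
\end{equation}
and set $Z_n(y)=f_n(0)$. When $a=b=q$ we have $Z_n=B_{n+1}$.

\begin{proposition}\label{small}
If $p=1$ and $0<q,a,b<1$, then $Z_n$ and $Z_{n+1}$ strictly interlace for all $n$.
\end{proposition}

\begin{proposition}\label{large}
If $1\le p<q$ and $a,b>p$, then $Z_n$ and $Z_{n+1}$ strictly interlace for all $n$.
\end{proposition}

One would like Theorem \ref{main} to hold for all $p,q\ge0$. This is false, and the failure begins immediately beyond the line $p=1$.

\begin{theorem}\label{fail}
For every $0<q<1$ there is $p_0>1$ such that, whenever $1<p<p_0$, the polynomial $B_n(y)$ has non-real zeros for all large $n$.
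\end{theorem}

The following inequalities need no restriction on the weights.

\begin{theorem}\label{all}
Let $n\ge1$.
\begin{itemize}
\item[(a)] For $k\le l$, the polynomial $B_{n,k}B_{n,l}-B_{n,k-1}B_{n,l+1}$ in $p$ and $q$ has nonnegative coefficients.
\item[(b)] For all $p,q\ge0$, the sequence $B_{n,k}/\binom{n-1}{k-1}$, $1\le k\le n$, is log-concave.
\item[(c)] For all $p,q\ge0$, choose $\sigma$ with probability proportional to $q^{\mathrm{cr}(\sigma)}p^{\mathrm{ne}(\sigma)}$. Then the indicators of the events $\sigma(i)\ge i$ are negatively associated.
\end{itemize}
\end{theorem}

The equality $B=D$ itself is well understood. The bijection of Clarke, Steingr\'imsson and Zeng matches the statistics letter by letter \cite{csz,sz,hmz}, and Sokal and Zeng \cite{soz} record such local data in a continued fraction. Less was known about the shape of the distribution. Br\"and\'en \cite{br} proved that $B_n(y)$ is $\gamma$-positive, hence symmetric and unimodal. Real zeros are classical for the Eulerian polynomials ($p=q=1$) and the Narayana polynomials ($p=1$, $q=0$).

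For $p=1$, the polynomial $Z_n$ counts particles in the partially asymmetric exclusion process (PASEP) on $n$ sites. Here particles hop right at rate $1$ and left at rate $q$, enter on the left at rate $\alpha$ and leave on the right at rate $\beta$. For $q=1$, Hitczenko and Janson \cite{hj} proved real-rootedness, and Br\"and\'en, Leander and Visontai \cite{blv} proved stability of the multivariate partition function. The latter authors asked whether stability, negative association and real-rootedness hold when $\alpha=\beta=1$ and $q\ne1$ (Question 1 of \cite{blv} and the lines after it). We know of no earlier solution. We answer all three questions, the last one for all $\alpha$ and $\beta$.

\begin{theorem}\label{pasep}
Consider the stationary PASEP with $q\ge0$ and $\alpha,\beta>0$.
\begin{itemize}
\item[(a)] The generating polynomial of the number of particles is real-rooted for all $n$ if and only if $\min(\alpha,\beta)\ge1-q$ or $\alpha+\beta=1-q$.
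\item[(b)] Let $\alpha=\beta=1$. The stationary distribution is negatively associated. Its multivariate partition function is stable for all $n$ if and only if $q=1$.
\end{itemize}
\end{theorem}

Section 2 contains the definitions and two standard lemmas. Proposition \ref{small} is proved in Section 3. Proposition \ref{large} and Theorem \ref{main} are proved in Section 4. Sections 5, 6 and 7 treat Theorems \ref{fail}, \ref{all} and \ref{pasep}, in that order.

\section{Definitions}

Let $\sigma$ be a permutation of $[n]$. We use the statistics of \cite{co}:
\begin{itemize}
\item a weak exceedance is an index $i$ with $\sigma(i)\ge i$;
\item a crossing is a pair with $j<i\le\sigma(j)<\sigma(i)$ or $j>i>\sigma(j)>\sigma(i)$;
\item a nesting is a pair with $j<i\le\sigma(i)<\sigma(j)$ or $j>i>\sigma(i)>\sigma(j)$;
\item a copy of $31\text{-}2$ is a pair $i<j$ with $\sigma(i)>\sigma(j)>\sigma(i+1)$;
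\item a copy of $2\text{-}31$ is a pair $i<j$ with $\sigma(j)>\sigma(i)>\sigma(j+1)$.
\end{itemize}
The numbers of crossings and nestings are $\mathrm{cr}(\sigma)$ and $\mathrm{ne}(\sigma)$. In weights, $[h]$ means $p^{h-1}+p^{h-2}q+\cdots+q^{h-1}$ for $h\ge1$ and $0$ for $h\le0$. We have
\begin{equation}\label{lc}
[i][j]-[i-1][j+1]=(pq)^{i-1}[j-i+1]\qquad(1\le i\le j).
\end{equation}

Let $\tau_i$ and $\eta_i$ be the indicators of $\sigma(i)\ge i$ and $\sigma^{-1}(i)>i$. The pairs $(\tau_i,\eta_i)$ are the steps of the Foata--Zeilberger path of $\sigma$, whose height before step $i$ is $h_i=\sum_{j<i}(\tau_j+\eta_j-1)$. By \cite[Section 3]{co}, the sum of $q^{\mathrm{cr}}p^{\mathrm{ne}}$ over the permutations with a given path is $\prod_i[h_i+\tau_i]$. We always have $\tau_1=1$ and $\eta_n=0$. Writing $g_i=h_i+\tau_i$, we get
\begin{equation}\label{words}
P_n(x_2,\ldots,x_n):=\sum_\sigma q^{\mathrm{cr}(\sigma)}p^{\mathrm{ne}(\sigma)}\prod_{i=2}^nx_i^{\tau_i}
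=\sum\ \prod_{i=2}^nx_i^{\tau_i}\prod_{i=1}^n[g_i].
\end{equation}
The last sum is over the binary words $(\eta_1,\tau_2,\eta_2,\tau_3,\ldots,\eta_{n-1},\tau_n)$ with exactly $n-1$ ones, and
$$
g_1=1,\qquad g_{i+1}=g_i+\eta_i+\tau_{i+1}-1.
$$
In particular $B_n(y)=P_n(y,\ldots,y)$ is symmetric in $p$ and $q$.

The operator in \eqref{rec} sends $z^h$ to
\begin{equation}\label{steps}
y[h]\,z^{h-1}+\frac{(ay+b)q^h-(1+y)p^{h+1}}{q-p}\,z^h+\frac{abq^h-p^{h+2}}{q-p}\,z^{h+1}.
\end{equation}
So $Z_n$ enumerates Motzkin paths of length $n$, with these three weights for a down, level or up step from height $h$. For $a=b=q$, a level step has weight $(1+y)[h+1]$, and an up step together with a down step between heights $h-1$ and $h$ has weight $y[h][h+1]$. Formula \eqref{words} gives the same weights with $h=g-1$, so $Z_n=B_{n+1}$.

Under the hypotheses of either proposition, $Z_n$ has nonnegative coefficients, degree $n$ and a positive constant term. Its real zeros are therefore negative.

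\begin{definition}
Real polynomials of degrees $n$ and $n+1$ strictly interlace if their respective zeros $r_i$ and $s_i$ are real and satisfy $s_1<r_1<s_2<\cdots<r_n<s_{n+1}$.
\end{definition}

\begin{definition}
A polynomial is stable if it does not vanish when all its variables lie in the open upper half-plane. A law on $\{0,1\}^n$ is negatively associated if any two increasing functions of disjoint sets of coordinates have nonpositive covariance.
\end{definition}

\begin{lemma}\label{cont}
Let two real polynomials of degrees $n$ and $n+1$ depend continuously on a point of a connected set. Suppose that they never have a common real zero. If they strictly interlace at one point, they do so at every point.
\end{lemma}
\noindent{\bf Proof.} Strict interlacing is an open condition. At a limit of points where it holds, the zeros are real and $s_1\le r_1\le\cdots\le s_{n+1}$. An equality would give a common zero, so the condition is also closed. \qed\\

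Consecutive Eulerian polynomials strictly interlace \cite{fr}. Hence, for fixed $n$, so do $B_{n+1}$ and $B_{n+2}$ when $(p,q)$ is near $(1,1)$. The parameter sets of Propositions \ref{small} and \ref{large} are connected and contain such points, with $a=b=q$. To prove the propositions it is thus enough to show that
\begin{equation}\label{goal}
Z_n(y)\text{ and }Z_{n+1}(y)\text{ have no common zero }y<0.
\end{equation}

The second lemma is Harper's argument \cite{ha}.

\begin{lemma}\label{clt}
Let the random variables $X_m$ have real-rooted probability generating polynomials. Let $\varepsilon_m>0$ tend to $0$, and let $\kappa_m$ be real. If $\varepsilon_m(X_m-\kappa_m)$ converges in law, the limit is normal or a point mass.
\end{lemma}
\noindent{\bf Proof.} Each $X_m$ is distributed as a sum of independent Bernoulli variables. If the variances have a bounded subsequence, the limit is a point mass. Otherwise apply Lindeberg's theorem and convergence of types. \qed

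\section{Constant terms and sign changes}

In this section $p=1$, $0<q,a,b<1$ and $y=-Y$ with $Y>0$. We put
$$
F_n(b)=(1-q)^nZ_n(y),\qquad \lambda(t)=(1-t)(1+Y/t)=1-Y-t+Y/t.
$$
We express $F_n(b)$ through one coefficient of a Laurent series. We then count the sign changes of all the coefficients in two ways.

\subsection{A constant term formula}

\begin{lemma}\label{shift}
$F_{n+1}(b)=\lambda(b)F_n(b)-Yb^{-1}(1-ab)F_n(qb)$.
\end{lemma}
\noindent{\bf Proof.} We use a form of the matrix ansatz \cite{dehp}. Define operators on polynomials by
$$
(df)(z)=\frac{(1+az)f(qz)-f(z)}{z},\qquad (ef)(z)=b(1+az)f(qz)-zf(z).
$$
Then \eqref{rec} reads $(1-q)f_{n+1}=(1+y-yd-e)f_n$. Direct computation gives $de-qed=1-q$, $d1=a$ and $(ef)(0)=bf(0)$. The first relation implies
$$
de^i=q^ie^id+(1-q^i)e^{i-1}.
$$
So $(1+y-yd-e)^n=\sum c_{ij}e^id^j$ with coefficients independent of $a$ and $b$, and $F_n(b)=\sum c_{ij}b^ia^j$. A further factor $e$ on the left changes this value to $bF_n(b)$. A further factor $d$ changes it to $aF_n(qb)+(F_n(b)-F_n(qb))/b$. The lemma follows. \qed\\

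Write $(x_1,\ldots,x_s;q)_\infty=\prod_i\prod_{j\ge0}(1-x_iq^j)$ and
$$
\Omega_b(t)=\frac{\left(-\dfrac{qt}{aY},\,-\dfrac{qY}{bt},\,-at,\,-\dfrac q{at},\,-\dfrac{qt}b,\,-\dfrac bt\,;q\right)_{\!\infty}}{(at,\,b/t\,;q)_\infty}.
$$
This function is analytic for $b<|t|<1/a$. All Laurent expansions are taken on $|t|=1$, and $\CT$ denotes the constant term. Let
$$
G_n(b)=\CT\,(t+Y/t)\lambda(t)^n\Omega_b(t).
$$
It is known that $F_n(b)$ is a moment of an Al-Salam--Chihara weight \cite{aw,sa}. The function $\Omega_b$ comes from an asymmetric form of that weight, chosen so that all its zeros are negative and all its poles are positive.

\begin{lemma}\label{ct}
$G_0(b)>0$ and $F_n(b)=G_n(b)/G_0(b)$.
\end{lemma}
\noindent{\bf Proof.} The coefficients of $\Omega_b$ are positive, so $G_0(b)>0$. Cancelling factors gives
$$
\frac{\Omega_{qb}(t)}{\Omega_b(t)}=\frac{t-b}{b}\Bigl(1+\frac Y{bt}\Bigr)=\frac{\lambda(b)-\lambda(t)}{b},
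$$
and hence
\begin{equation}\label{G}
G_{n+1}(b)=\lambda(b)G_n(b)-bG_n(qb).
\end{equation}
In the same way, with $Q(t)=(t-b)(t+aY)$,
$$
\frac{\Omega_b(qt)}{\Omega_b(t)}=\frac b{qat^2}\cdot\frac{(1+Y/(bt))(1-at)}{(1+qt/(aY))(1-b/(qt))}=\frac{Q(-Y/t)}{Q(qt)}.
$$
The function $Q\Omega_b$ is analytic for $qb<|t|<1/a$, so its constant term does not change under $t\mapsto qt$. Therefore $\CT\,(Q(t)-Q(-Y/t))\Omega_b(t)=0$. Since $F_1(b)=1-Y+aY-b$, we have
$$
Q(t)-Q(-Y/t)=(t+Y/t)(F_1(b)-\lambda(t)),
$$
and so $G_1(b)=F_1(b)G_0(b)$. Comparing \eqref{G} with Lemma \ref{shift} at $n=0$ gives
$$
bG_0(qb)=Yb^{-1}(1-ab)G_0(b).
$$
Now \eqref{G} shows that $G_n(b)/G_0(b)$ satisfies the recurrence of Lemma \ref{shift}. We conclude by induction on $n$, for all $b\in(0,1)$ at once. \qed

\subsection{Sign changes}

For a finite real sequence $x$, let $S^-(x)$ be its number of sign changes when zeros are deleted. Let $S^+(x)$ be the largest number obtained by giving signs to the zeros. For a Laurent series we take the supremum over finite windows of coefficients. We use the variation diminishing theorem \cite[Theorem 3.3]{pi}: if all minors of a finite matrix $M$ are positive and $x\ne0$, then $S^+(Mx)\le S^-(x)$.

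\begin{lemma}\label{vd}
$S^+(R\,\Omega_b)\le S^-(R)$ for every nonzero real Laurent polynomial $R$.
\end{lemma}
\noindent{\bf Proof.} It suffices to show that all minors of the Toeplitz matrix of $\Omega_b$ are positive. By Jacobi's triple product, the factor $(-at,-q/(at);q)_\infty$ is a positive multiple of $\sum_{j\in\mathbb Z}q^{\binom j2}(at)^j$. Up to positive scalings of rows and columns, its Toeplitz matrix is $(q^{-ij})$. The minors of this matrix are generalized Vandermonde determinants, and are positive.

The rest of $\Omega_b$ is a product of factors $1+ct^{\pm1}$ with $c>0$ and $(1-ct^{\pm1})^{-1}$ with $0<c<1$. Each of their Toeplitz matrices has nonnegative minors. By Cauchy--Binet and a passage to the limit, so has the matrix of their product. Any finite set of columns of that matrix is linearly independent, because multiplication by a nonzero analytic function is injective. One more use of Cauchy--Binet gives the claim. The sums converge absolutely, since all the coefficient sequences are summable. \qed

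\begin{lemma}\label{count}
Let $w=(t+Y/t)\lambda(t)^n\Omega_b(t)$. Then $S^+(w)=S^-(w)=n$.
\end{lemma}
\noindent{\bf Proof.} Write $R=(t+Y/t)\lambda(t)^n=\sum_{|j|\le n+1}c_jt^j$. As $R(-Y/t)=-R(t)$, we have $c_0=0$ and $c_{-j}=-(-Y)^jc_j$. Let $i$ be the least positive index with $c_i\ne0$. The sequences $(c_j)$ and $((-1)^jc_j)$, for $i\le j\le n+1$, have at most $n+1-i$ sign changes together. Indeed, two successive nonzero terms at distance $\ell$ contribute at most $\ell$ to this total. There is a sign change between $c_{-i}$ and $c_i$ only if $i$ is even. Hence $S^-(R)\le n$, and Lemma \ref{vd} gives $S^+(w)\le n$.

For the lower bound, let a sequence $u$ tend to $0$ at both ends and have alternating nonzero values at $j_0<\cdots<j_s$. Put $j_{-1}=-\infty$. The difference $u_j-u_{j-1}$ takes the sign of $u_{j_\ell}$ somewhere in $(j_{\ell-1},j_\ell]$, and the sign of $-u_{j_s}$ somewhere after $j_s$. So multiplication by $1-t$ raises $S^-$ by at least one. Now $w$ is $(1-t)^n$ times a nonzero series with summable coefficients. Therefore $S^-(w)\ge n$. \qed\\

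\noindent{\bf Proof of Proposition \ref{small}.} Write $w=\sum w_jt^j$. Then
$$
G_n(b)=w_0,\qquad G_{n+1}(b)=(1-Y)w_0-w_{-1}+Yw_1.
$$
If $Z_n(y)=Z_{n+1}(y)=0$, Lemma \ref{ct} gives $w_0=0$ and $w_{-1}=Yw_1$. So either a zero coefficient lies between two coefficients of the same sign, or three consecutive coefficients vanish. In both cases $S^+(w)\ge S^-(w)+2$, which contradicts Lemma \ref{count}. This proves \eqref{goal}. \qed

\section{Separated zeros}

We now follow the zeros of $f_n$ in the variable $z$. The argument is a variant of the $q$-Rolle theorem for logarithmically separated zeros; see Lamprecht \cite{la}. Again $y=-Y<0$.

\begin{lemma}\label{mesh}
Let $1\le p<q$ and $a,b>p$. Then $f_n$ has $n$ simple zeros, all in $J=(-1/a,Y/b)$. If two of them have the same sign, the larger modulus is more than $q/p$ times the smaller.
\end{lemma}
\noindent{\bf Proof.} By \eqref{steps}, $f_n$ has degree $n$ and a positive leading coefficient. We use induction on $n$, the case $n=0$ being empty. Let $\zeta_1>\cdots>\zeta_n$ be the zeros of $f_n$. Let $I_i$ be the closed interval with endpoints $\zeta_i/q$ and $\zeta_i/p$. These intervals are disjoint and ordered like the $\zeta_i$. They lie in $J$ because $p\ge1$.

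We claim that $f_{n+1}$ has the sign of $-f_n'(\zeta_i)$, namely $(-1)^i$, throughout $I_i$. If $\zeta_i=0$, then \eqref{steps} gives
\begin{equation}\label{zero}
f_{n+1}(0)=yf_n'(0),
\end{equation}
as required. Otherwise let $z\in I_i$. Then $\zeta_i$ is the only zero of $f_n$ in the closed interval between $pz$ and $qz$. So $f_n(qz)/z$ and $-f_n(pz)/z$ each vanish or have the sign of $f_n'(\zeta_i)$, and they do not both vanish. Both quadratic factors in \eqref{rec} are negative on $J$, and the claim follows.

At an endpoint $z$ of $J$, the first quadratic factor vanishes, the second is negative, and $pz\notin J$. Hence $f_{n+1}(Y/b)>0$, and $f_{n+1}(-1/a)$ has sign $(-1)^{n+1}$. Thus $f_{n+1}$ has a zero in each of the $n+1$ components of $J\setminus\bigcup I_i$, and it has no others. Two such zeros of the same sign are separated by an interval $I_i$ whose endpoints have ratio $q/p$. \qed\\

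\noindent{\bf Proof of Proposition \ref{large}.} If $Z_n(y)=f_n(0)=0$, then $0$ is a simple zero of $f_n$. So $Z_{n+1}(y)\ne0$ by \eqref{zero}. This is \eqref{goal}. \qed\\

\noindent{\bf Proof of Theorem \ref{main}.} The first equality is Corteel's theorem. The polynomial $B_n$ is monic, with nonnegative coefficients and constant term $1$, so its real zeros are negative. If $p\ne q$ and $pq>0$, we exchange $p$ and $q$ if necessary and apply Proposition \ref{small} or \ref{large} with $a=b=q$.

Let $p=q>0$. The recurrence with $a=b=q$ becomes
$$
f_{n+1}(z)=H'(pz),\qquad H(z)=(1+z)(y+z)f_n(z).
$$
For $y<0$, every $f_n$ is real-rooted by Rolle's theorem. A multiple zero of the derivative of a real-rooted polynomial is a multiple zero of that polynomial. So, by induction, $0$ is never a multiple zero of $f_n$. Equation \eqref{zero} still holds when $f_n(0)=0$, and it gives \eqref{goal}. We apply Lemma \ref{cont} on the half-line $p=q>0$.

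The cases with $pq=0$ follow by taking limits. \qed

\section{Non-real zeros}

Fix $0<q<1<p$ and put $r=q/p$. Then $[h]=p^{h-1}(1-r^h)/(1-r)$, and $[h]/[k]\le p^{h-k}$ for $h\le k$.

\begin{lemma}\label{asym}
There is $C=C(p,q)>0$ such that $B_{n,k}\sim C\,[k]^np^{-k(k-1)}$ when $n,k\to\infty$ with $k=O(\log n)$.
\end{lemma}
\noindent{\bf Proof.} A word counted by $B_{n,k}$ in \eqref{words} has $k-1$ letters $\tau_i=1$ and $k-1$ letters $\eta_i=0$. There are at most $n^{2k}$ such words, and all have $g_i\le k$. Those with $\max g_i<k$ contribute at most $n^{2k}p^{-n}[k]^n$.

A word of nonzero weight with $\max g_i=k$ is determined by the sequence $(g_i)$. This sequence rises weakly from $1$ to $k$ and then falls weakly to $1$. Suppose that it takes the value $h<k$ exactly $m_h\ge1$ times on the way up and $m_h'\ge1$ times on the way down. Its weight is $[k]^n\prod_{h<k}([h]/[k])^{m_h+m_h'}$, and the only constraint is $\sum(m_h+m_h')<n$. Dropping this constraint adds at most $[k]^n\sum_{M\ge n}M^{2k}p^{-M}$. Therefore
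$$
\frac{B_{n,k}}{[k]^n}=\prod_{h=1}^{k-1}\left(\frac{[h]/[k]}{1-[h]/[k]}\right)^2+O(p^{-n/2}).
$$
Here $\prod_h[h]/[k]\sim p^{-k(k-1)/2}(r;r)_\infty$. Also $\prod_h(1-[h]/[k])\to(p^{-1};p^{-1})_\infty$ by dominated convergence. The error term is negligible because $k^2=o(n)$. \qed\\

\noindent{\bf Proof of Theorem \ref{fail}.} Suppose that $B_n$ is real-rooted for infinitely many $n$. Choose the integer $K=K(n)$ with $r<nr^K\le1$. Pass to a subsequence of these $n$ along which $nr^K\to c\in[r,1]$. With $y_n=p^{2K-1-n}$, Lemma \ref{asym} gives, for each fixed $j\in\mathbb Z$,
$$
\frac{B_{n,K+j}\,y_n^j}{B_{n,K}}\longrightarrow e^c\,p^{-j^2}\exp(-cr^j).
$$
Let $X_n$ take the value $k$ with probability proportional to $B_{n,k}y_n^k$. Its generating polynomial is real-rooted, so its law is log-concave. Together with the limit above, this gives uniform geometric bounds on both tails of $X_n-K$. Hence $X_n-K$ converges in total variation to a variable $X^{(p)}$ with
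$$
\Pr(X^{(p)}=j)\ \propto\ p^{-j^2}\exp(-cr^j).
$$

Now fix $q$, and suppose that this happens for a sequence of values $p\downarrow1$. For $p\le2$ we have $r\in[q/2,q]$ and $c\in[q/2,1]$. So $\exp(-cr^j)$ tends to $1$ as $j\to+\infty$ and to $0$ as $j\to-\infty$, uniformly in $p$. By Riemann sums, $\sqrt{2\log p}\,X^{(p)}$ converges to the law with density proportional to $e^{-x^2/2}$ on $x>0$.

Choosing $n$ large enough for each $p$, we obtain this half-normal law as a limit of the variables $\sqrt{2\log p}\,(X_n-K)$. This contradicts Lemma \ref{clt}. \qed

\section{Inequalities for all weights}

The three parts of Theorem \ref{all} come from \eqref{lc} and \eqref{words}.

\subsection{Coefficientwise log-concavity}

We adapt the cluster swapping of Sheffield \cite{sh} to polynomial weights.\\

\noindent{\bf Proof of Theorem \ref{all}(a).} We may assume $n\ge2$. Encode a word by the numbers $u_i=\tau_1+\cdots+\tau_i$ and $v_i=u_i-g_i$. They form an integer labelling $\varphi$ of a ladder graph with $n$ rungs. The words counted by $B_{n,k}$ have labels $(1,0)$ on the first rung and $(k,k-1)$ on the last. The weight is $\prod_e\psi_e(\nabla_e\varphi)$, where $\nabla_e$ is the difference of labels along the edge $e$. Here $\psi_e(h)=[h]$ on the rungs, and $\psi_e$ is the indicator of $\{0,1\}$ on the other edges.

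By \eqref{lc}, $\psi_e(i)\psi_e(j)-\psi_e(i-1)\psi_e(j+1)$ lies in $\mathbb N[p,q]$ for all $i\le j$. Telescoping gives a finite sum
$$
\psi_e(i)\psi_e(j)=\sum_{t\ge|i-j|}c_e(i+j,t),\qquad c_e(s,t)\in\mathbb N[p,q].
$$
Consider the pairs $(\varphi,\varphi')$ counted by $B_{n,k-1}B_{n,l+1}$, and those counted by $B_{n,l}B_{n,k}$. Put $s=\varphi+\varphi'$ and $\delta=\varphi-\varphi'+1$. In both cases $s$ has the same boundary values, and $\delta=1$ on the first rung. On the last rung, $\delta=-(l-k+1)$ in the first case and $\delta=l-k+1$ in the second.

Expand the weight at every edge, and fix $s$, $|\delta|$ and the summation indices $t_e$. This fixes the weight $\prod_ec_e(\nabla_es,t_e)$. It remains to count the choices of signs for the nonzero values of $\delta$ such that $|\nabla_e\delta|\le t_e$ for all $e$. Each constraint is void, or impossible, or forces equal signs at the two ends of $e$.

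If some constraint is impossible, both counts are zero. Otherwise we choose one sign for each component of the graph of forcing edges. The components that avoid the first and last rungs are free. In the second case all other components are positive, which is always consistent. In the first case their signs are also prescribed, possibly inconsistently. So the first count is zero or equal to the second. \qed

\subsection{Newton's inequalities}

We use the following facts.
\begin{itemize}
\item A sum of convex functions of the partial sums $\sum_{i\in A}x_i$, over a laminar family of sets $A$, is M-convex on the integer vectors of fixed total \cite[Section 6.3]{mu}. The value $+\infty$ is allowed.
\item If $\nu$ is M-convex and is finite only on binary vectors, then $\sum_xe^{-\nu(x)}w^x$ is Lorentzian \cite[Theorem 3.14]{bh}.
\item Identifying variables preserves the Lorentzian property. If $\sum_j c_jy^jz^{d-j}$ is Lorentzian, then $c_j/\binom dj$ is log-concave \cite[Theorem 2.10 and Example 2.26]{bh}.
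\end{itemize}

\noindent{\bf Proof of Theorem \ref{all}(b).} Up to a constant, each $g_i$ is the sum of a prefix of the word. Prefixes and singletons form a laminar family, and $-\log[h]$ is convex by \eqref{lc}. So $\nu=-\sum_i\log[g_i]$ is M-convex on the words of \eqref{words}. Give the variable $y$ to every $\tau_i$ and the variable $z$ to every $\eta_i$. The resulting Lorentzian polynomial is $\sum_kB_{n,k}y^{k-1}z^{n-k}$. \qed

\subsection{Negative association}

We use the theorem of Feder and Mihail \cite{fm}, in the form of \cite[Theorem 4.8]{bbl}. It concerns a class of laws on binary vectors that is closed under conditioning on coordinates. If every law in the class has a constant number of ones and pairwise nonpositive covariances, then every law in the class is negatively associated. For unweighted lattice paths, the covariance inequality below is due to Cohen, Tetali and Yeliussizov \cite{cty}.\\

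\noindent{\bf Proof of Theorem \ref{all}(c).} Consider the laws on $\{0,1\}^N$ with weights
$$
\prod_{t=1}^Nc_t(x_t)\,w_t(x_1+\cdots+x_t),
$$
where $c_t\ge0$, each $w_t\ge0$ is log-concave without internal zeros, and $w_N$ is supported on one point. This class is closed under conditioning. It contains the law of the word in \eqref{words}.

For $i<j$, we sum over $s=x_1+\cdots+x_i$ and $s'=x_1+\cdots+x_{j-1}$ to get
$$
\Pr(x_i=\epsilon,\ x_j=\epsilon')\ \propto\ c_i(\epsilon)c_j(\epsilon')\sum_{s,s'}L(s-\epsilon)M(s,s')R(s'+\epsilon').
$$
The sequences $L$ and $R$ arise from products and convolutions of log-concave sequences without internal zeros, so they have the same property. Hence the $2\times2$ minors of $(L(s-\epsilon))_{\epsilon,s}$ are nonnegative, and those of $(R(s'+\epsilon'))_{s',\epsilon'}$ are nonpositive. The matrix $M$ is a product of nonnegative diagonal and bidiagonal matrices, so its minors are nonnegative.

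By Cauchy--Binet, the $2\times2$ matrix of probabilities has nonpositive determinant. This determinant is the covariance of $x_i$ and $x_j$. So the law of the word is negatively associated, and so is its marginal $(\tau_2,\ldots,\tau_n)$. The remaining indicator $\tau_1$ is constant. \qed

\section{Application to the PASEP model}

Take $p=1$ and
$$
a=1-\frac{1-q}\beta,\qquad b=1-\frac{1-q}\alpha.
$$
The weights \eqref{steps} are then polynomials in $y$, $q$, $1/\alpha$ and $1/\beta$, so they also make sense at $q=1$. They give the same path sum as the weights of \cite{bcer}, recalled in \cite[Section 7]{co}. Thus $Z_n(y)/Z_n(1)$ is the generating polynomial of the number of particles on $n$ sites. For $\alpha=\beta=1$, those weights are $[h+1]$ for every step from height $h$. By \eqref{words}, the multivariate partition function is then $P_{n+1}$.

\subsection{The number of particles}\mbox{}

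\noindent{\bf Proof of Theorem \ref{pasep}(a).} If $q>1$, then $a,b>1$ and Proposition \ref{large} applies. If $0<q<1$ and $\min(\alpha,\beta)>1-q$, then Proposition \ref{small} applies. The other cases with $\min(\alpha,\beta)\ge1-q$ are limits of these. If $\alpha+\beta=1-q$, then $ab=1$. No path can leave height $0$, and $Z_n=(y/\beta+1/\alpha)^n$.

For the converse we have $q<1$. If $\alpha+\beta<1-q$, then
$$
Z_2(y)=\frac{y^2}{\beta^2}+\frac{\alpha+\beta+1+q}{\alpha\beta}\,y+\frac1{\alpha^2}
$$
has negative discriminant.

There remains the case $\alpha+\beta>1-q>\min(\alpha,\beta)$, that is, $ab<1$ and $\min(a,b)<0$. Here a phase transition forces non-real zeros, as in the theory of Yang and Lee. Reversing the coefficients of $Z_n$ exchanges $a$ and $b$, so we may assume $a<0$. For $y>0$, the weights \eqref{steps} give
$$
(1-q)^nZ_n(y)=\int(1+y+2\sqrt y\,x)^n\,d\mu_y(x),
$$
where $\mu_y$ is the Al-Salam--Chihara probability measure with parameters $-a\sqrt y$ and $-b/\sqrt y$. Its support consists of $[-1,1]$ and the points $\frac12(cq^j+1/(cq^j))$, where $c$ is one of the two parameters, $j\ge0$ and $|cq^j|>1$; see \cite{aw} or \cite[Section 2.1]{bw}.

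The limit $\Lambda(y)=\lim_n(1-q)Z_{2n}(y)^{1/(2n)}$ is the maximum of $|1+y+2\sqrt y\,x|$ on this support. The odd moments are nonnegative, so the maximum is attained at the right end. For $y$ near $a^{-2}$, the parameter $-b/\sqrt y$ is near $ab<1$. Hence, near that point,
$$
\Lambda(y)=\begin{cases}(1+\sqrt y)^2&\text{if }y\le a^{-2},\\ (1-a)(y-1/a)&\text{if }y\ge a^{-2},\end{cases}
$$
which is not analytic.

Suppose that all the $Z_n$ were real-rooted. Then the functions $Z_{2n}^{1/(2n)}$ would be analytic on $\mathbb C\setminus(-\infty,0]$. They are locally uniformly bounded, since $|Z_n(y)|\le Z_n(1)\max(1,|y|)^n$. By Montel's theorem $\Lambda$ would be analytic on $(0,\infty)$, a contradiction. \qed

\subsection{Stability}

The class of polynomials that are stable or zero is closed under positive rescaling of variables, identification of variables, real specialization and limits. A stable real polynomial in one variable is real-rooted. See \cite{bbl}.\\

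\noindent{\bf Proof of Theorem \ref{pasep}(b).} Negative association is Theorem \ref{all}(c) with $p=1$. Stability for $q=1$ is proved in \cite{blv}. Let $q\ne1$, and suppose that every $P_n$ is stable.

First let $q<1$. The number $X_n$ of particles on the first $\lfloor n/2\rfloor$ sites then has a real-rooted generating polynomial. By Bryc and Wang \cite[Theorem 1.2]{bw}, the variable $(X_n-\lfloor n/2\rfloor/2)/\sqrt n$ converges in law to $(\mathbb B_{1/2}+\mathbb B^{ex}_{1/2})/\sqrt8$. Here $\mathbb B$ is a Brownian motion and $\mathbb B^{ex}$ is an independent Brownian excursion. By Cram\'er's decomposition theorem, this limit is neither normal nor a point mass. This contradicts Lemma \ref{clt}.

Now let $q>1$, and put $r=1/q$. Fix $M\ge k\ge1$. By \eqref{lc} we can choose $c$ with $[k+2]/[k+1]<c<[k+1]/[k]$, and then $[j+1]c^{-j}$ has its only maximum at $j=k$. In $P_{M+L+1}$, set the last $L$ variables to $0$, multiply the others by $c^{-L}$, and divide by $([k+1]c^{-k})^L$.

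In \eqref{words}, a prefix with $\tau_2+\cdots+\tau_{M+1}=j$ ends at $g=g_{M+1}\le j+1$. After it, the sequence $(g_i)$ decreases weakly to $1$. As $[h]$ is strictly increasing, these continuations have total weight asymptotic to $C_g[g]^L$ with $C_g>0$. When $L\to\infty$, only the prefixes with $j=k$ and $g=k+1$ survive, and they have $\eta_1=\cdots=\eta_M=1$. Write $[g]=q^g(1-r^g)/(q-1)$ and absorb the powers of $q$ into the variables. After renumbering, we find that
\begin{equation}\label{stir}
\sum_{A\subseteq\{1,\ldots,M\},\ |A|=k}\ \prod_{i\in A}x_i\prod_{i=1}^M(1-r^{1+S_i}),\qquad S_i=|A\cap\{1,\ldots,i\}|,
\end{equation}
is stable.

Take $k=m$, $N=\lfloor q^{m/2}\rfloor$ and $M=2m+N$. In \eqref{stir}, set the first $m$ variables to $y$, the next $N$ to $0$ and the last $m$ to $1$. Up to a constant, we get the real-rooted polynomial
\begin{equation}\label{half}
\mathbb E\bigl[y^X\,W\,(1-r^{X+1})^N\bigr],\qquad X=S_m,\qquad W=\prod_{i=1}^{2m}(1-r^{1+S_i}),
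\end{equation}
where $A$ is now a uniform $m$-subset of $\{1,\ldots,2m\}$.

The hypergeometric variable $X$ satisfies a central limit theorem: $(X-m/2)/\sqrt m$ tends to a centered normal variable $\mathcal N$ of variance $1/8$. The same holds conditionally on any fixed number of initial positions. Comparison with sampling with replacement \cite[Theorem 4]{ho} gives $\mathbb E\,r^{S_i}\le((1+r)/2)^i$. So $W$ is approximated in mean, uniformly in $m$, by the product of a bounded number of its first factors. The same bound and Jensen's inequality show that $\mathbb EW$ is bounded away from $0$. Finally, $(1-r^{X+1})^N-\mathbf 1_{X>m/2}$ tends to $0$ in probability. Thus, for bounded continuous $\phi$,
$$
\mathbb E\Bigl[\phi\Bigl(\frac{X-m/2}{\sqrt m}\Bigr)W(1-r^{X+1})^N\Bigr]=\mathbb EW\cdot\mathbb E[\phi(\mathcal N)\mathbf 1_{\mathcal N>0}]+o(1).
$$
The laws defined by \eqref{half} therefore have a half-normal scaling limit. This again contradicts Lemma \ref{clt}. \qed

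\section{Conclusion}

Theorem \ref{pasep} is a complete classification for the three-parameter PASEP. Theorems \ref{main} and \ref{fail} do not determine all the pairs $(p,q)$ for which every $B_n$ is real-rooted. We leave the following questions open.
\begin{itemize}
\item Is $B_n$ real-rooted on the whole square $0\le p,q\le1$? We have proved this on the diagonal and on the sides $p=1$ and $q=1$.
\item Can the hypothesis $\min(p,q)\ge1$ be weakened to $pq\ge1$?
\item For $p=1$, do all minors of the matrix $(B_{n,i-j})_{i,j}$ have nonnegative coefficients in $q$? Theorem \ref{all}(a) settles the minors of order two.
\end{itemize}

\end{document}
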